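\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{es}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\E}{\mathfrak E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title{Right determinacy of isolated singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Tougeron's theorem, an isolated complex singularity with Milnor number $\mu$ is right $(\mu+1)$-determined. We find the sharp form of this theorem over an algebraically closed field of characteristic $p>0$, in any number of variables. The order of determinacy is at most $\mu+1+\lfloor(\mu-\tau)/(p-1)\rfloor$, where $\tau$ is the Tjurina number. For odd $p$ we characterize the singularities that violate Tougeron's bound, and we compute their order of determinacy exactly from the wild ramification of the function along one smooth curve.
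\end{abstract}

\maketitle

\section*{Introduction}

The classification of singularities rests on finite determinacy, which allows one to replace a power series by one of its jets.
Let $K$ be a field, let $R$ be the ring of formal power series in $n$ variables over $K$, and let $\m$ be its maximal ideal.
For $f\in\m^2$, denote by $J$ the ideal generated by the partial derivatives of $f$, and by
$$
\mu=\dim_K R/J,\qquad \tau=\dim_K R/(J+fR)
$$
its Milnor and Tjurina numbers. We always assume $\mu<\infty$.
The series $f$ is \emph{right $k$-determined} if every element of $f+\m^{k+1}$ is the image of $f$ under a $K$-automorphism of $R$.
The least such $k$ is the \emph{order of determinacy} $d(f)$.

In characteristic zero one has Tougeron's bound $d(f)\le\mu+1$ (see \cite{Tou,Mat}).
The usual proof integrates vector fields, and in characteristic $p>0$ the statement itself is false.
For instance, $y^p+y^{2p+1}$ has Milnor number $2p$, but it is not equivalent to $y^p+y^{2p+1}+cy^{2p+2}$ for general $c$.

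The general bound available in positive characteristic is $d(f)\le 2\mu-\ord f+2$, due to Boubakri, Greuel and Markwig \cite{BGM}.
It was extended to many other group actions in \cite{BGK,Ker}, and to convergent series in \cite{Gre}.
By work of Kerner, Tougeron's bound remains valid when $p\ge\mu+3-\ord f$ (see \cite{Ker} and \cite[\S1]{Gre}), and Svoray \cite{Svo} recently bounded $d(f)$ in terms of $p$ and the right modality.
For $n=1$ the exact value of $d(f)$ was computed by Nguyen \cite{Ngu}.
For $n\ge2$, to our knowledge, neither the optimal bound nor the set of singularities that violate Tougeron's bound was known.

Our first result gives the optimal bound.

\begin{introthm}\label{thm:A}
Let $K$ be algebraically closed of characteristic $p>0$. Then
\begin{equation}\label{eqn:A}
d(f)\le\mu+1+\left\lfloor\frac{\mu-\tau}{p-1}\right\rfloor
\qquad\text{and}\qquad
d(f)\le\mu+\max\left\{1,\left\lfloor\frac{\mu-1}{p-1}\right\rfloor\right\}.
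\end{equation}
Fix $n\ge1$, odd if $p=2$, and fix $\mu$ with $p\nmid\mu+1$. Then the second bound is attained, and the first is attained for every $\tau\le\mu$ that is divisible by $p$ and not by $p^2$.
\end{introthm}

Theorem \ref{thm:A} follows from a more precise statement, which involves two further invariants.
A \emph{smooth curve} is a surjective homomorphism of $K$-algebras $\gamma:R\to K[[t]]$.
Its \emph{contact} is the order of the ideal $\gamma(J)$.
We denote by $\nu\le\mu$ the largest contact of a smooth curve.
Next, for $\phi=\sum_{m\ge1}\phi_mt^m$ with $\phi'\ne0$, set
\begin{equation}\label{eqn:rho}
m_u=\min\{m\ |\ \phi_m\ne0,\ p^{u+1}\nmid m\}\quad(u\ge0),
\qquad
\rho(\phi)=\max_{u\ge1}\frac{m_0-m_u}{p^u-1}.
\end{equation}

\begin{introthm}\label{thm:B}
Let $K$ be algebraically closed of characteristic $p>0$.
If $2\nu\le\mu+1$, then $d(f)\le\mu+1$.
Suppose $2\nu\ge\mu+2$, and let $\gamma$ be any smooth curve of contact $\nu$. Then:
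\begin{enumerate}[(i)]
\item the series $\gamma(f)$ has Milnor number $\nu$, and $\rho:=\rho(\gamma(f))$ does not depend on $\gamma$;
\item $d(f)\le\max\{\mu+1,\ \nu+\lceil\rho\rceil\}$;
\item if $\nu+\lceil\rho\rceil>\mu+1$, and if $p$ is odd or the Hessian matrix of $f$ at $0$ has corank at most one, then $d(f)=\nu+\lceil\rho\rceil$.
\end{enumerate}
\end{introthm}

For $n=1$ this is Nguyen's formula: when $\rho>0$, the number $\nu+\lceil\rho\rceil$ is the order of determinacy of $\gamma(f)$ (see \cite[Proposition 2.8]{Ngu}).
So for odd $p$, Tougeron's bound can only fail for a one-dimensional reason.
When it fails, one smooth curve carries more than half of the Milnor number, and $f$ has the same order of determinacy as its restriction to that curve.
For $p=2$, $n$ odd and corank at least three, we obtain the upper bound (ii), but not always the exact value (see Question \ref{quest:two}).

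We also deduce that the classical bound survives in several situations.

\begin{introthm}\label{thm:C}
Let $K$ be algebraically closed of characteristic $p>0$. Then $f$ is right $(\mu+1)$-determined in each of the following cases:
\begin{enumerate}[(i)]
\item $\mu-\tau\le p-2$, and in particular when $f\in J$;
\item $\mu<2p$;
\item $p=2$ and $n$ is even.
\end{enumerate}
\end{introthm}

The example above shows that the range in (ii) cannot be enlarged.

\medskip

Let us describe the proof of Theorem \ref{thm:B}.
Perturbations of $f$ lying in $\m J^2$ are trivial in every characteristic, by a lemma of Samuel and Tougeron.
If this does not already account for $\m^{\mu+2}$, then the Hilbert function of $R/J$ ends with a string of ones, and this string singles out a coordinate axis.
In each degree $N\ge\mu+2$, all monomials except the power $y^N$ of the coordinate on the axis are easy to remove.
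To remove $y^N$, we use linkage and the symmetry of second derivatives to build a vector field that is almost tangent to the axis.
Modulo negligible terms, the associated change of coordinates acts on $f$ as a reparametrization acts on the restriction of $f$ to the axis.
We are left with a problem in one variable, where the linear term of Taylor's formula competes with the terms of degree $p,p^2,\ldots$, and $\rho$ tells us which one wins.
For the lower bound, we show that all curves of contact $\nu$ are so close to each other that the restriction of $f$ to them is an invariant up to a high order.

\medskip

Section 1 collects some general lemmas, and Section 2 introduces the numerical invariants.
Section 3 deals with Milnor algebras whose Hilbert function has a short tail.
In Section 4 we construct the vector field and study the curves of maximal contact.
We prove Theorem \ref{thm:B} in Section 5, and Theorems \ref{thm:A} and \ref{thm:C} in Section 6.
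Section 7 treats arbitrary fields and convergent series, and ends with two questions.

\section{Basics}

Until Section 7, the field $K$ is algebraically closed of characteristic $p>0$.
An automorphism of $R$ is \emph{tangent to the identity} if it acts trivially on $\m/\m^2$. It then acts trivially on every $\m^N/\m^{N+1}$.

We write Taylor's formula with Hasse derivatives. In one variable it reads
$$
\phi(y+\eta)=\sum_{j\ge0}D^j\phi(y)\,\eta^j,\qquad D^jy^m=\binom mjy^{m-j},
$$
and we have $jD^j\phi=D^{j-1}(\phi')$.

The following lemma goes back to \cite{Sam,Tou}.

\begin{lem}\label{lem:samuel}
For every $w\in\m J^2$ there is an automorphism $\Psi$, tangent to the identity, such that $\Psi(f)=f+w$.
\end{lem}
\begin{proof}
Let $z_1,\ldots,z_n$ be coordinates and $f_i=\partial f/\partial z_i$. Write $w=\sum w_{ij}f_if_j$ with $w_{ij}\in\m$.
For a matrix of unknowns $Y$, the substitution $z_i\mapsto z_i+\sum_jY_{ij}f_j$ sends $f$ to
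$$
f+\sum_{i,j}\big(Y_{ij}+G_{ij}(z,Y)\big)f_if_j,\qquad G_{ij}\in(Y)^2.
$$
By the implicit function theorem, the system $Y_{ij}+G_{ij}=w_{ij}$ has a solution with entries in $\m$. The substitution is tangent to the identity because $\m J\subseteq\m^2$.
\end{proof}

\begin{defi}
We denote by $V_N\subseteq\m^N/\m^{N+1}$ the set of classes of the elements $\Phi(f)-f$, where $\Phi$ runs over the automorphisms tangent to the identity such that $\Phi(f)-f\in\m^N$.
\end{defi}

Composing and inverting automorphisms, we see that $V_N$ is an additive subgroup.

\begin{lem}\label{lem:VN}\leavevmode
\begin{enumerate}[(a)]
\item Let $g\in\m^N$. If $\Phi(f)\equiv f+g$ modulo $\m J^2+\m^{N+1}$ for some $\Phi$ tangent to the identity, then the class of $g$ lies in $V_N$.
\item If $V_N=\m^N/\m^{N+1}$ for every $N>k$, then $d(f)\le k$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Write $\Phi(f)=f+w+g+g'$ with $w\in\m J^2$ and $g'\in\m^{N+1}$, and take $\Psi$ as in Lemma \ref{lem:samuel}. Then $\Psi^{-1}\Phi(f)=f+\Psi^{-1}(g+g')\equiv f+g$ modulo $\m^{N+1}$.

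(b) For $N>k$, every element of $f+\m^N$ is equivalent to an element of $f+\m^{N+1}$. After finitely many steps we reach $f+\m^{2\mu+1}\subseteq f+\m J^2$, and Lemma \ref{lem:samuel} applies.
\end{proof}

We shall use Newton's method in the following form. The order of a vector is the least order of its entries.

\begin{lem}\label{lem:newton}
Let $F$ be a vector of $m$ power series in $y$ and $x=(x_1,\ldots,x_m)$, and set $H=\frac{\partial F}{\partial x}(y,0)$.
Suppose $\ord\det H\le h$ and $\ord F(y,0)\ge e>2h$.
Then there is $\delta_*\in K[[y]]^m$, of order at least $e-h$, such that $F(y,\delta_*)=0$.
Moreover, every $\delta\in K[[y]]^m$ of order at least $e-h$ satisfies
$$
\ord(\delta-\delta_*)\ge\ord F(y,\delta)-h.
$$
\end{lem}
\begin{proof}
Set $\Delta=\det H$ and $h_0=\ord\Delta$. We have $F(y,\Delta\epsilon)=F(y,0)+\Delta H\epsilon+\Delta^2G(y,\epsilon)$ with $G\in(\epsilon)^2$. This vanishes exactly when
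$$
\epsilon=-\adj(H)\big(\Delta^{-2}F(y,0)+G(y,\epsilon)\big).
$$
The right hand side is a contraction of $y^{e-2h_0}K[[y]]^m$. Its fixed point gives $\delta_*=\Delta\epsilon$, of order at least $e-h_0$.

For the last assertion, write $F(y,\delta)=F(y,\delta)-F(y,\delta_*)=\widetilde H(\delta-\delta_*)$, with $\widetilde H\equiv H$ modulo $y^{e-h}$. Since $e-h>h$, we have $\ord\det\widetilde H\le h$, and Cramer's rule gives the estimate.
\end{proof}

Finally, we recall a standard fact on linkage (see \cite{Nor} or \cite[\S2.3]{BH}).

\begin{prop}\label{prop:link}
Let $z$ and $g$ be two vectors of $n$ elements of $R$, each generating an $\m$-primary ideal, and suppose $g=Mz$ for a square matrix $M$. Then $(g):(z)=(g)+(\det M)$.
\end{prop}

\section{Numerical invariants}

We first study the number $\rho(\phi)$ for a series in one variable, and then the Hilbert function of the Milnor algebra.

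Let $\phi\in yK[[y]]$ with $\phi'\ne0$, and let $m_u$ and $\rho=\rho(\phi)$ be given by \eqref{eqn:rho}.
The sequence $(m_u)$ is non-increasing, and $m_0=\ord\phi'+1$.
The integer $m_u$ is the largest $m$ such that $\phi\in K[[y^{p^{u+1}}]]+y^mK[[y]]$. Hence $m_u$ and $\rho$ are invariant under reparametrization.
Directly from the definition,
\begin{equation}\label{eqn:rhobound}
0\le\rho\le\frac{m_0-\ord\phi}{p-1},\qquad\text{and $p$ divides $\ord\phi$ if $\rho>0$.}
\end{equation}

\begin{rmk}
Up to normalization, the $m_u$ are the indices of inseparability of \cite{Hei}.
The threshold $\rho$ appears in Nguyen's work \cite{Ngu} on right equivalence, and in Ruggiero's work \cite{Rug} on the conjugacy of superattracting germs.
The next two statements follow the comparison of coefficients used in those papers. We include their short proofs.
\end{rmk}

For an integer $i\ge1$, set
$$
\sigma(i)=\min_{j\ge1}\big(\ord D^j\phi+ji\big).
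$$
This function is strictly increasing. The term $j=1$ equals $m_0+i-1$.

\begin{lem}\label{lem:sigma}
If $i\ge\rho+1$, then $\sigma(i)=m_0+i-1$. If $i>\rho+1$, this minimum is attained only for $j=1$. If $i<\rho+1$, then $\sigma(i)<m_0+i-1$.
\end{lem}
\begin{proof}
We have $\ord D^j\phi+ji=m+j(i-1)$, where $m$ is the least integer with $\binom mj\phi_m\ne0$.
Let $p^u$ be the largest power of $p$ dividing $m$. Then $m\ge m_u$, and $p^u$ divides $j$ by Lucas's theorem.
Suppose $i-1\ge\rho$. Then
$$
m+j(i-1)\ge m_u+p^u(i-1)\ge m_0+(i-1).
$$
If $i-1>\rho$ and $j\ge2$, the first inequality is strict when $u=0$, and the second is strict when $u\ge1$.

Suppose now $i-1<\rho$, and let $u$ attain the maximum in \eqref{eqn:rho}. Since $\rho>0$, we have $m_u<m_{u-1}$, so $p^u$ is the largest power of $p$ dividing $m_u$.
For $j=p^u$ we get $\binom{m_u}j\ne0$ in $K$. Therefore $\sigma(i)\le m_u+p^u(i-1)<m_0+i-1$.
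\end{proof}

\begin{prop}\label{prop:finite}
Suppose $\rho>0$, and set $k=\ord\phi'+\lceil\rho\rceil$.
There are only finitely many $c\in K$ such that $\phi(\theta(y))\equiv\phi(y)+cy^k$ modulo $y^{k+1}$ for some series $\theta$ of order one.
\end{prop}
\begin{proof}
Set $i_0=\lceil\rho\rceil$. By Lemma \ref{lem:sigma}, we have $\sigma(i_0)<k$ and $\sigma(i_0+1)=k+1$.
Let $S$ be the set of series $\theta$ of order one such that $\phi\circ\theta\equiv\phi$ modulo $y^k$.
Let $\theta_1,\theta_2\in S$ and $i\ge1$ be such that $\theta_2-\theta_1=\lambda y^i+\cdots$. Then
$$
\phi\circ\theta_2-\phi\circ\theta_1=\sum_{j\ge1}(D^j\phi)(\theta_1)\,(\theta_2-\theta_1)^j=P(\lambda)\,y^{\sigma(i)}+\cdots,
$$
where $P$ is a non-zero polynomial that depends only on $\theta_1$ and $i$.
If $i\le i_0$, then $P(\lambda)=0$. So once an element of $S$ is fixed modulo $y^i$, its coefficient of $y^i$ can take only finitely many values. Hence $S$ is finite modulo $y^{i_0+1}$.
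Taking $i=i_0+1$, we see that $\phi\circ\theta$ modulo $y^{k+1}$ depends only on $\theta$ modulo $y^{i_0+1}$.
\end{proof}

We now turn to the Milnor algebra $A=R/J$. Set $\chi(j)=\dim_K\m^jA/\m^{j+1}A$. Notice that $\chi(1)$ is the corank of the Hessian matrix of $f$ at $0$.

\begin{defi}
Let $a$ be the least integer such that $\m^a\subseteq J$. Let $r\ge0$ be the least integer such that $\chi(j)\le1$ for every $j\ge r$. We call $e=a-r\ge0$ the \emph{length of the tail} of $A$.
\end{defi}

\begin{lem}\label{lem:hilbert}
We have $\mu\ge a$ and $\mu\ge a+r-1$. Moreover, $r=0$ if $\chi(1)\le1$, and $r\ge2$ otherwise.
\end{lem}
\begin{proof}
Let $j\ge1$ be such that $\chi(j)=1$. Then $\m^jA/\m^{j+1}A$ is spanned by a product $zw$ with $z\in\m$ and $w\in\m^{j-1}$.
Hence $\m^{j+1}A/\m^{j+2}A$ is spanned by the image of $z\m^j$, and $\chi(j+1)\le1$.
This gives the last assertion, and shows that $\chi(j)\ge2$ for $1\le j<r$. The inequalities follow, because $\chi(j)\ge1$ for $0\le j<a$.
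\end{proof}

\section{Determinacy when the tail is short}

In this section we prove Theorem \ref{thm:B} when $e\le1$. No wild phenomenon occurs in this case.

\begin{prop}\label{prop:short}
If $e\le1$, then $2\nu\le\mu+1$ and $d(f)\le\mu+1$.
\end{prop}
\begin{proof}
If $r=0$, then $a=\mu=\nu=1$ and $\m^3=\m J^2$, so Lemma \ref{lem:samuel} applies.

Suppose $r\ge2$. We claim that $\m^a\subseteq\m J$.
Otherwise, some $g\in\m^a$ belongs to a minimal system of generators $g,g_2,\ldots,g_n$ of $J$. This system is a regular sequence.
In the local ring $B=R/(g_2,\ldots,g_n)$, the element $g$ is a non-zero divisor and $\m^aB=gB$.
So $\m B$ is an invertible ideal, and hence it is principal. This gives $\chi(1)\le1$, a contradiction.

The claim yields $\nu\le a-1$ and $\m^{2a}\subseteq\m J^2$. By Lemma \ref{lem:hilbert} we have $\mu\ge a+r-1\ge2a-2$. Therefore $2\nu\le\mu$ and $\m^{\mu+2}\subseteq\m J^2$.
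\end{proof}

\section{Curves of maximal contact}

In this section and the next we assume $e\ge2$. We choose coordinates adapted to the tail, and use them to locate the curves of large contact.

Set $\q=J:\m^r$. Since $\chi(r)=1$, the module $\m^rA$ is cyclic, and so it is isomorphic to $R/\q$. It has length $e$, and its submodule $\m^{r+1}A$ is again cyclic.
Thus $R/\q\cong K[y]/(y^e)$.
Choose a coordinate $y$ lifting the generator, and subtract suitable polynomials in $y$ from the other coordinates. We get coordinates $y,x_1,\ldots,x_{n-1}$ such that, with $\p=(x_1,\ldots,x_{n-1})$,
\begin{equation}\label{eqn:q}
\q=\p+(y^e),\qquad \m^r\q\subseteq J\subseteq\q.
\end{equation}
We set $\rr=\p+(y^{e-1})$, $f_0=\partial f/\partial y$ and $f_i=\partial f/\partial x_i$, and we write
\begin{equation}\label{eqn:decomp}
f=\phi(y)+\sum_{i\ge1}x_i\psi_i(y)+q,\qquad q\in\p^2.
\end{equation}
The inclusion $J\subseteq\q$ says that $\phi'$ and all the $\psi_i$ are divisible by $y^e$.
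Let $H$ be the matrix of the second derivatives $\partial^2f/\partial x_i\partial x_j$ at $(y,0)$. For $n=1$ we have $\p=0$, and we set $\det H=1$.

\begin{lem}\label{lem:field}
There is a relation
\begin{equation}\label{eqn:field}
y^a=\alpha f_0+\sum_{i\ge1}\beta_if_i,\qquad\alpha\in R,\quad\beta_i\in\rr,
\end{equation}
such that $\alpha_0:=\alpha(y,0)$ lies in the ideal $(\det H,y^e)$ of $K[[y]]$.
\end{lem}
\begin{proof}
Set $z_0=y^e$ and $z_i=x_i$ for $i\ge1$. Differentiating \eqref{eqn:decomp}, we get
$$
f_0=\phi'+\sum_{i\ge1}x_i\psi_i'+\frac{\partial q}{\partial y},\qquad f_j=\psi_j+\frac{\partial q}{\partial x_j}\quad(j\ge1).
$$
Here $\psi_i'\in(y^{e-1})$ and $\partial q/\partial y\in\p^2$. So we can write $f_j=\sum_{i\ge0}M_{ji}z_i$ for all $j\ge0$, where
$$
M_{0i}\in\rr\quad(i\ge1),\qquad(M_{ji})_{i,j\ge1}\equiv H\pmod\p.
$$
Let $C_j$ be the cofactor of the entry $M_{j0}$. Cramer's rule gives $z_0\det M=\sum_jC_jf_j$.
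We have $C_0\equiv\det H$ modulo $\p$. For $j\ge1$, the minor defining $C_j$ contains the row $(M_{0i})_{i\ge1}$, so $C_j\in\rr$.

By \eqref{eqn:q} we have $y^r\in J:\q$. Proposition \ref{prop:link} then gives $y^r=w\det M+\sum_jc_jf_j$ for some $w,c_j\in R$.
Multiplying by $z_0$, we obtain \eqref{eqn:field} with $\alpha=wC_0+y^ec_0$ and $\beta_i=wC_i+y^ec_i$.
\end{proof}

From now on we fix such a relation, and we set $h=\ord\alpha_0\in\mathbb N\cup\{\infty\}$.

\begin{prop}\label{prop:curves}
We have $2\nu\ge\mu+2$ if and only if $2(a-h)\ge\mu+2$. When these inequalities hold, so do the following statements.
\begin{enumerate}[(a)]
\item We have $\nu=a-h$, $\ 2h<e\le\nu$, $\ h\le r$, $\ \mu\ge\nu+2h-1$ and $\ord\det H\le h$.
\item There is a smooth curve $\gamma_*:R\to K[[y]]$ of contact $\nu$, with $\gamma_*(y)=y$, such that $\phi_*:=\gamma_*(f)$ is congruent to $\phi$ modulo $y^{2(e-h)}$.
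\item Every smooth curve $\gamma$ of contact $\nu$ can be reparametrized so that $\gamma(y)=y$. Then $\gamma(f)'$ has order $\nu$, and $\gamma(f)\equiv\phi_*$ modulo $y^{2(\nu-h)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $2\nu\ge\mu+2$, and let $\gamma$ have contact $\nu$.
By Lemma \ref{lem:hilbert}, we have $2\nu\ge a+r+1=2r+e+1$. In particular $\nu-r\ge2$.
Since $\m^r\p\subseteq J$, each $\gamma(x_i)$ has order at least $\nu-r$. So $\gamma(y)$ has order one, and after a reparametrization we have
\begin{equation}\label{eqn:delta}
\gamma(y)=y,\qquad\gamma(x_i)=\delta_i(y),\qquad\ord\delta\ge\nu-r\ge2.
\end{equation}
Both $\nu-r$ and $e-1$ are larger than $a-\nu$. Hence $\ord\gamma(\beta_i)>a-\nu$, and $\gamma(\beta_if_i)$ has order larger than $a$.
By \eqref{eqn:field}, the series $\gamma(\alpha)\gamma(f_0)$ has order exactly $a$. Thus $\ord\gamma(\alpha)\le a-\nu<\nu-r$.
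Since $\gamma(\alpha)\equiv\alpha_0$ modulo $y^{\nu-r}$, we conclude that
\begin{equation}\label{eqn:f0}
\ord\gamma(\alpha)=h,\qquad\ord\gamma(f_0)=a-h\ge\nu.
\end{equation}
In particular $2(a-h)\ge\mu+2$.

Conversely, suppose $2(a-h)\ge\mu+2$. Since $\mu+2\ge a+r+1$, we get $e>2h$. Then $h<e$, and Lemma \ref{lem:field} gives $\ord\det H\le h$.
We apply Lemma \ref{lem:newton} to $F=(f_1,\ldots,f_{n-1})$. It provides a smooth curve $\gamma_*$ with
$$
\gamma_*(y)=y,\qquad\ord\gamma_*(x_i)\ge e-h>h,\qquad\gamma_*(f_i)=0\quad(i\ge1).
$$
We have $\ord\gamma_*(\alpha)=h$, so by \eqref{eqn:field} the contact of $\gamma_*$ is $\ord\gamma_*(f_0)=a-h$. Hence $\nu\ge a-h$ and $2\nu\ge\mu+2$.
This proves the equivalence, and together with \eqref{eqn:f0} it gives $\nu=a-h$.

The axis $x=0$ has contact at least $e$. So $e\le\nu$, which means $h\le r$. Then $\mu\ge a+r-1\ge\nu+2h-1$, and (a) is proved.
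Statement (b) holds because $f-\phi\in y^e\p+\p^2$.

For (c), take $\gamma$ as in \eqref{eqn:delta}. In the sum
$$
\gamma(f)'=\gamma(f_0)+\sum_{i\ge1}\gamma(f_i)\delta_i',
$$
the first term has order $\nu$ by \eqref{eqn:f0}, and the others have larger order.
Finally, $\ord\delta\ge\nu-r=e-h$. By the last part of Lemma \ref{lem:newton}, each $\gamma(x_i)-\gamma_*(x_i)$ has order at least $\nu-h$.
Expand $f$ around $\gamma_*$ in the variables $x_i$. The linear terms vanish because $\gamma_*(f_i)=0$, so $\gamma(f)\equiv\phi_*$ modulo $y^{2(\nu-h)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

By Proposition \ref{prop:short} we may assume $e\ge2$, and we keep the notation of Section 4.
We first compute $V_N$ for a fixed integer $N\ge\mu+2$. Set $b=N-a$. By Lemma \ref{lem:hilbert},
\begin{equation}\label{eqn:b}
N=e+r+b,\qquad b\ge2,\qquad b\ge r+1.
\end{equation}

\begin{lem}\label{lem:transversal}
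The group $V_N$ contains the image of $\p\m^{N-1}$.
\end{lem}
\begin{proof}
By \eqref{eqn:q}, every $g\in\p\m^{N-1}$ can be written as $\sum_{j\ge0}\eta_jf_j$ with $\eta_j\in\m^{N-1-r}$.
By \eqref{eqn:b} we have $N\ge2r+3$. So $N-1-r\ge2$ and $2(N-1-r)\ge N+1$.
The substitution $y\mapsto y+\eta_0$, $x_i\mapsto x_i+\eta_i$ is therefore tangent to the identity, and it sends $f$ to $f+g$ modulo $\m^{N+1}$.
\end{proof}

It remains to deal with $y^N$. The next lemma reduces this to a computation in one variable.

\begin{lem}\label{lem:key}
Let $c\in K$ and $v=cy^b$. The automorphism $\Phi$ defined by $\Phi(y)=y+v\alpha$ and $\Phi(x_i)=x_i+v\beta_i$ is tangent to the identity, and
\begin{equation}\label{eqn:key}
\Phi(f)\equiv f+cy^N+\sum_{j\ge2}(v\alpha_0)^jD^j\phi
\end{equation}
modulo the ideal $\E=\m J^2+\p\m^{N-1}+\m^{N+1}$.
\end{lem}
\begin{proof}
The first assertion holds because $b\ge2$. We claim that
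\begin{equation}\label{eqn:negligible}
y^{e+2b-2}\,\p\subseteq\E\qquad\text{and}\qquad y^{2b}\,\rr^2\subseteq\E.
\end{equation}
The first inclusion holds because $e+2b-2\ge N-1$, by \eqref{eqn:b}. For the second, write
$$
y^{2b}\rr^2=(y^b\p)^2+y^{e+2b-1}\p+(y^{2e+2b-2}).
$$
Here $y^b\p\subseteq\m J$ by \eqref{eqn:q}, the middle term is covered by the first inclusion, and
\begin{equation}\label{eqn:slack}
2e+2b-2=N+(b-r)+(e-2)\ge N+1.
\end{equation}
We shall also use that
\begin{equation}\label{eqn:hasse}
v^jD^j\psi\in\big(y^{e+j(b-1)}\big)\qquad\text{for every }\psi\in y^eK[[y]].
\end{equation}

Expand $\Phi(f)$ by Taylor's formula. By \eqref{eqn:field}, the terms of degree one in the increments add up to $vy^a=cy^N$.
We examine the terms of degree at least two, for each summand of \eqref{eqn:decomp}.

Consider first $q\in\p^2$. A term involving $l$ increments $v\beta_i$ has its coefficient in $\p^{\max\{2-l,0\}}$. Since $\beta_i\in\rr$ and $\p\subseteq\rr$, all these terms lie in $y^{2b}\rr^2$.

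The summand $x_i\psi_i$ gives two kinds of terms.
The terms $x_i(v\alpha)^jD^j\psi_i$, with $j\ge2$, lie in $y^{e+2b-2}\p$ by \eqref{eqn:hasse}.
The terms $v\beta_i(v\alpha)^jD^j\psi_i$, with $j\ge1$, lie in $y^{2b}y^{e-1}\rr\subseteq y^{2b}\rr^2$.

Finally, $\phi$ gives the terms $(v\alpha)^jD^j\phi$ with $j\ge2$. Write $\alpha=\alpha_0+\alpha_1$ with $\alpha_1\in\p$. Modulo $y^{2b}\p^2$ we have
$$
(v\alpha)^jD^j\phi\equiv(v\alpha_0)^jD^j\phi+\alpha_1\alpha_0^{j-1}v^jD^{j-1}(\phi').
$$
By \eqref{eqn:hasse} applied to $\phi'$, the last term lies in $y^{e+2b-1}\p$.
The lemma now follows from \eqref{eqn:negligible}.
\end{proof}

\begin{lem}\label{lem:criterion}
Suppose that
\begin{equation}\label{eqn:criterion}
\ord D^j\phi+j(b+h)\ge N\qquad\text{for every }j\ge2.
\end{equation}
Then $V_N=\m^N/\m^{N+1}$.
\end{lem}
\begin{proof}
By \eqref{eqn:key}, we have $\Phi(f)\equiv f+P(c)y^N$ modulo $\E$, where $P(c)=c+\sum_{j\ge2}k_jc^j$ is a polynomial independent of $c$.
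By Lemmas \ref{lem:VN}(a) and \ref{lem:transversal}, the group $V_N$ contains the class of $P(c)y^N$ for every $c$.
Since $K$ is algebraically closed, $P$ is surjective. We conclude by using Lemma \ref{lem:transversal} once more.
\end{proof}

We can now prove the assertions of Theorem \ref{thm:B} in turn.

\medskip

\emph{The case $2\nu\le\mu+1$.}
By Proposition \ref{prop:curves} we have $2(a-h)\le\mu+1$. So for every $N\ge\mu+2$,
$$
2(b+h)=2N-2(a-h)>N,
$$
and \eqref{eqn:criterion} holds. Lemma \ref{lem:VN}(b) gives $d(f)\le\mu+1$.

\medskip

From now on we assume $2\nu\ge\mu+2$, so that Proposition \ref{prop:curves} applies.

\medskip

\emph{Proof of (i).}
Let $\gamma$ have contact $\nu$, and normalize it by $\gamma(y)=y$.
Both $\gamma(f)'$ and $\phi_*'$ have order $\nu$.
Since $2(\nu-h)\ge\nu+1$, the series $\gamma(f)$ and $\phi_*$ have the same coefficients in degrees at most $\nu$.
So they have the same sequence $(m_u)$, and $\rho(\gamma(f))=\rho(\phi_*)$.

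\medskip

\emph{Proof of (ii).}
Let $N>\max\{\mu+1,\nu+\lceil\rho\rceil\}$. Then $b+h=N-\nu\ge\rho+1$.
Lemma \ref{lem:sigma}, applied to $\phi_*$ with $i=b+h$, gives
$$
\ord D^j\phi_*+j(b+h)\ge N\qquad(j\ge2).
$$
On the other hand, Proposition \ref{prop:curves}(b) and \eqref{eqn:slack} give, for $j\ge2$,
$$
\ord D^j(\phi-\phi_*)+j(b+h)\ge2(e-h)+j(b+h-1)\ge2e+2b-2>N.
$$
So \eqref{eqn:criterion} holds, and we conclude by Lemma \ref{lem:VN}(b).

\medskip

\emph{Proof of (iii).}
Set $k=\nu+\lceil\rho\rceil\ge\mu+2$, so that $\rho>0$. We first check that
\begin{equation}\label{eqn:range}
k<2(\nu-h).
\end{equation}
By \eqref{eqn:rhobound} we have $\rho\le(\nu+1-p)/(p-1)$.
If the corank is at most one, then $r=0$. Hence $h=0$, and $\lceil\rho\rceil\le\nu-1$ gives \eqref{eqn:range}.
If $p$ is odd, then $\lceil\rho\rceil\le(\nu-1)/2$. Moreover $\lceil\rho\rceil\ge\mu+2-\nu\ge2h+1$ by Proposition \ref{prop:curves}(a). Thus $\lceil\rho\rceil+2h<2\lceil\rho\rceil<\nu$, which is \eqref{eqn:range}.

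Let $c\in K$, and suppose that $\Phi(f+cy^k)=f$ for some automorphism $\Phi$.
Since $y^{k-1}\in\m^{\mu+1}\subseteq\m J$, Nakayama's lemma shows that the Jacobian ideal of $f+cy^k$ is $J$. So $\Phi(J)=J$.
Hence $\gamma_*\circ\Phi$ is a smooth curve of contact $\nu$, and it sends $f+cy^k$ to $\phi_*$.
Reparametrize it to a curve $\gamma$ with $\gamma(y)=y$. Then $\gamma(f)+cy^k=\phi_*\circ\theta$ for some series $\theta$ of order one.
By Proposition \ref{prop:curves}(c) and \eqref{eqn:range},
$$
\phi_*\circ\theta\equiv\phi_*+cy^k\pmod{y^{k+1}}.
$$
By Proposition \ref{prop:finite}, this is possible for only finitely many $c$.
Since $K$ is infinite, $f$ is not right $(k-1)$-determined. Together with (ii), this gives $d(f)=k$. \qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:C}}

In this section we derive the remaining results from Theorem \ref{thm:B}, and we work out an example.

\begin{proof}[Proof of Theorem \ref{thm:A}]
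By Theorem \ref{thm:B}, it suffices to prove \eqref{eqn:A} when $2\nu\ge\mu+2$ and $\rho>0$.
Let $\gamma$ have contact $\nu$, and set $s=\ord\gamma(f)$. By \eqref{eqn:rhobound} we have $p\le s\le\nu$ and
\begin{equation}\label{eqn:ceil}
\lceil\rho\rceil\le\left\lceil\frac{\nu+1-s}{p-1}\right\rceil=1+\left\lfloor\frac{\nu-s}{p-1}\right\rfloor.
\end{equation}
The curve $\gamma$ induces a surjection $A\to K[t]/(t^\nu)$. It maps the ideal $fA$, of dimension $\mu-\tau$, onto an ideal of dimension $\nu-s$.
So $\nu-s\le\mu-\tau$, and we also have $\nu-s\le\mu-p$. Since $\nu\le\mu$, both bounds follow from \eqref{eqn:ceil} and Theorem \ref{thm:B}(ii).

For sharpness, let $Q(x)$ be a quadratic form in $n-1$ variables with invertible Hessian matrix. Such a form exists by our assumption on $n$.
Let $s\le\mu$ be divisible by $p$ and not by $p^2$, and set
$$
f=y^s+y^{\mu+1}+Q(x).
$$
Then $J=(y^\mu,x_1,\ldots,x_{n-1})$. So the Milnor number is $\mu$, the corank is one, and
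$$
\nu=\mu,\qquad\tau=s,\qquad\rho=\frac{\mu+1-s}{p-1}.
$$
Hence $\nu+\lceil\rho\rceil$ equals the first bound in \eqref{eqn:A}.
If this number exceeds $\mu+1$, it equals $d(f)$ by Theorem \ref{thm:B}(iii).
If it equals $\mu+1$, we notice that $f-y^{\mu+1}$ has infinite Milnor number, so that $d(f)\ge\mu+1$.
The second bound is attained for $s=p$ when $\mu\ge p$, and by $y^{\mu+1}+Q(x)$ when $\mu<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Case (i) follows from the first bound in \eqref{eqn:A}.
In the other two cases we may assume $2\nu\ge\mu+2$, and hence $e\ge2$.

In case (ii), the integer $\nu+1=m_0$ is prime to $p$, so $\nu\le2p-2$. Then \eqref{eqn:rhobound} gives $\rho\le1$, and Theorem \ref{thm:B}(ii) applies.

In case (iii), the matrix $H$ is symmetric with zero diagonal, of odd size, in characteristic two. So $\det H=0$, which contradicts Proposition \ref{prop:curves}(a). Thus $2\nu\ge\mu+2$ never occurs in this case.
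\end{proof}

\begin{es}
Take $p=3$ and $f=x^2y+\phi(y)$, where $\phi'$ has order $40$.
Then $J=(xy,\,x^2+\phi')$, so $\mu=42$. The axis $x=0$ has contact $40$, and this is maximal because $\m^{41}\subseteq\m J$.
Theorem \ref{thm:B} gives the following values.
$$
\begin{array}{c|c|c|c}
\phi&(m_0,m_1,m_2)&\rho&d(f)\\ \hline
y^{39}+y^{41}&(41,39,39)&1&\le43\\
y^9+y^{39}+y^{41}&(41,39,9)&4&44\\
y^9+y^{12}+y^{41}&(41,12,9)&29/2&55
\end{array}
$$
In the second row, the value of $\rho$ comes from $u=2$.
The criterion of \cite{BGM}, applied to the inclusion $\m^{42}\subseteq\m^2J$, gives $d(f)\le79$ in all three cases.
\end{es}

\section{Other fields and convergent series}

We conclude with two extensions of our results, and two questions.

\begin{rmk}
Let $K$ be any field of characteristic $p>0$.
In the proof of the upper bounds, we used that $K$ is algebraically closed only for the surjectivity of $P$ in Lemma \ref{lem:criterion}.
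If all the inequalities in \eqref{eqn:criterion} are strict, then $P(c)=c$, and no assumption on $K$ is needed.
They are strict when $2\nu\le\mu+1$. When $2\nu\ge\mu+2$, they are strict as soon as $N-\nu>\rho+1$, by Lemma \ref{lem:sigma}.
So over any field we get $d(f)\le\mu+1$ in the first case, and $d(f)\le\max\{\mu+1,\nu+1+\lfloor\rho\rfloor\}$ in the second.
In particular Theorem \ref{thm:C}(iii) holds over every field of characteristic two. Arguing as for Theorem \ref{thm:A}, we also obtain
$$
d(f)\le\mu+1+\left\lfloor\frac{\mu-\tau+1}{p-1}\right\rfloor.
$$
\end{rmk}

\begin{rmk}
Suppose that $K$ carries an absolute value and that $f$ is convergent.
Greuel \cite[\S1]{Gre} proved that $f$ is right $2\mu$-determined in the ring of convergent series.
If a convergent series $g$ is formally equivalent to $f$, a truncation of the formal automorphism sends $g$ into $f+\m^{2\mu+1}$. So $g$ is analytically equivalent to $f$.
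Our upper bounds therefore hold for analytic right equivalence.
So do the lower bounds, since the perturbations that we used are polynomials.
\end{rmk}

In characteristic two, the proof of Theorem \ref{thm:B}(iii) applies whenever \eqref{eqn:range} holds.
Outside this range, moving the curve of maximal contact may change the restriction of $f$ in the relevant degree.

\begin{quest}\label{quest:two}
Let $p=2$, and suppose that $\nu+\lceil\rho\rceil\ge\max\{\mu+2,\,2(\nu-h)\}$. What is the exact value of $d(f)$?
\end{quest}

Theorem \ref{thm:B} only sees the degrees above $\mu+1$, where at most one curve matters. In lower degrees one expects several curves, possibly singular, to contribute.

\begin{quest}
When $d(f)\le\mu+1$, can $d(f)$ be computed from the Jacobian ideal and the ramification of $f$ along finitely many curves?
\end{quest}

\begin{thebibliography}{BGM}

\bibitem[BGK]{BGK}
A.~F. Boix, G.-M. Greuel and D.~Kerner,
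\emph{Pairs of Lie-type and large orbits of group actions on filtered modules: a characteristic-free approach to finite determinacy},
Math. Z. \textbf{301} (2022), 2415--2463.

\bibitem[BGM]{BGM}
Y.~Boubakri, G.-M. Greuel and T.~Markwig,
\emph{Invariants of hypersurface singularities in positive characteristic},
Rev. Mat. Complut. \textbf{25} (2012), 61--85.

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog,
\emph{Cohen--Macaulay rings},
Cambridge University Press, 1993.

\bibitem[Gre]{Gre}
G.-M. Greuel,
\emph{Hypersurface singularities in any characteristic},
arXiv:2602.02042.

\bibitem[Hei]{Hei}
V.~Heiermann,
\emph{De nouveaux invariants num\'eriques pour les extensions totalement ramifi\'ees de corps locaux},
J. Number Theory \textbf{59} (1996), 159--202.

\bibitem[Ker]{Ker}
D.~Kerner,
\emph{Orbits of the left-right equivalence of maps in arbitrary characteristic},
arXiv:2111.02715.

\bibitem[Mat]{Mat}
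J.~N. Mather,
\emph{Stability of $C^\infty$ mappings, III. Finitely determined map-germs},
Publ. Math. IH\'ES \textbf{35} (1968), 127--156.

\bibitem[Ngu]{Ngu}
H.~D. Nguyen,
\emph{The right classification of univariate power series in positive characteristic},
J. Singul. \textbf{10} (2014), 235--249; arXiv:1210.2868.

\bibitem[Nor]{Nor}
D.~G. Northcott,
\emph{A homological investigation of a certain residual ideal},
Math. Ann. \textbf{150} (1963), 99--110.

\bibitem[Rug]{Rug}
M.~Ruggiero,
\emph{Classification of one-dimensional superattracting germs in positive characteristic},
Ergodic Theory Dynam. Systems \textbf{35} (2015), 2242--2268.

\bibitem[Sam]{Sam}
P.~Samuel,
\emph{Alg\'ebricit\'e de certains points singuliers alg\'ebro\"ides},
J. Math. Pures Appl. \textbf{35} (1956), 1--6.

\bibitem[Svo]{Svo}
Y.~Svoray,
\emph{Determinacy and modality in positive characteristic},
arXiv:2610.07092.

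\bibitem[Tou]{Tou}
J.-C. Tougeron,
\emph{Id\'eaux de fonctions diff\'erentiables, I},
Ann. Inst. Fourier \textbf{18} (1968), 177--240.

\end{thebibliography}

\end{document}
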